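\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{An elementary reduction of compacta to absolute retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Krupski and Vejnar that the homeomorphism relation of compacta is continuously bireducible with that of absolute retracts. The reduction is given by a formula: segments are erected at a fixed sequence of points of a cube, and only their lengths depend on the compactum. Apart from basic facts on compactness, the proof uses only the Tietze extension theorem. The same proof continuously reduces compacta in $[0,1]^m$ to absolute retracts in $[0,1]^{2m+3}$.
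\end{abstract}

Keywords: continuous reduction, homeomorphism relation, absolute retract, universal orbit equivalence relation.

Mathematics Subject Classification 03E15, 54H05 and 54C55.

\section{Introduction}

One classification problem is no harder than another if its instances can be translated, in a definable way, into instances of the other. \emph{Borel reducibility} makes this comparison precise; see \cite{Gao}. The benchmark relevant to this paper is the universal orbit equivalence relation, represented for example by isometry of Polish metric spaces \cite{GaoKechris}.

Zielinski \cite{Zielinski} showed that homeomorphism of compacta, coded as closed subsets of the Hilbert cube, has exactly this complexity. Chang and Gao \cite{ChangGao} narrowed the class to continua, and Cie\'sla \cite{Ciesla} to locally connected continua. Krupski and Vejnar \cite{KV} then improved and simplified both results by reducing compacta \emph{continuously} to absolute retracts. Subsequent work of Dud\'ak and Vejnar \cite{DV} concerns spaces of bounded dimension. The proof in \cite{KV} is the simplest one known to us.

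That proof encodes a compactum $K$ by a Hilbert cube with a null sequence of segments whose feet accumulate exactly at $K$. It quotes four results:
\begin{itemize}[noitemsep]
\item a theorem of Curtis \cite{Curtis}, which deforms the hyperspace of a Peano continuum instantly into the finite sets and is used to choose the feet;
\item the $Z$-set unknotting theorem \cite[Theorem 5.3.7]{vanMill};
\item Krasinkiewicz's criterion for absolute retracts \cite{Krasinkiewicz}, which rests on the Lefschetz characterization of absolute neighborhood retracts;
\item a back-and-forth extension result \cite[Proposition 1]{Zielinski}.
\end{itemize}

In Theorem~\ref{main} we obtain the same conclusion without the first three, and we include a one-paragraph proof of the fourth. The main change is that \emph{the feet do not move}. They are fixed in advance, and a segment shrinks to length zero as $K$ recedes from its foot. The set of feet in use then jumps as $K$ varies, but the resulting space is a Lipschitz function of $K$. Hence there is no need to choose finite sets continuously. Furthermore, we place the feet so that two shears of the cube can replace unknotting, and we keep the segments so short that a retraction can be written down.

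The encoding by segments and the order in which a homeomorphism is extended (to the feet, to the cube, to the segments) are taken from \cite{KV}. Proposition~\ref{matching} is classical \cite{Pelczynski,Steiner}; we use the matching of \cite{Zielinski} and check its continuity by looking at the graph. Lemma~\ref{shear} is Klee's trick \cite{Klee} in a form suited to cubes, where it is familiar as an elementary first step towards unknotting. Proposition~\ref{retract} adapts the usual retraction of a quadrant onto its boundary. What we contribute is the construction with fixed feet and the observation that these elementary tools suffice for it.

\section{Definitions and notations}

Put $I=[0,1]$, $Q=I^\N$ and $t^+=\max\{t,0\}$, where $\N=\{1,2,\dots\}$. An \emph{absolute retract} is a space homeomorphic to a retract of $Q$. The nonempty compact subsets of a metric space $(X,d)$ form the hyperspace $2^X$, with the Hausdorff metric $d_H$. The open ball with center $x$ and radius $r$ is $B(x,r)$. The set of accumulation points of $D\subseteq X$ is $D'$, so that $\overline D=D\cup D'$.

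\begin{definition}
Let $\mathcal C,\mathcal D\subseteq 2^Q$. A map $\varphi\colon\mathcal C\to\mathcal D$ is a \emph{reduction} if, for all $K,L\in\mathcal C$, the spaces $K$ and $L$ are homeomorphic exactly when $\varphi(K)$ and $\varphi(L)$ are. The classes are \emph{continuously bireducible} if there are continuous reductions in both directions.
\end{definition}

Bounded real sequences carry the norm $\|x\|=\sup_i 2^{-i}|x_i|$, which induces the product topology on $[-2,2]^\N$. Finite products carry the maximum norm or metric. We work in the cubes
\[
P=Q\times I,\qquad C=[-2,2]^\N\times[-2,2],\qquad M=C\times C .
\]
Identifying $x$ with $(x,0)$ where necessary, we have isometric inclusions
\[
Q\subseteq P\subseteq C\subseteq M\subseteq M\times I .
\]
All these sets are compact, convex and homeomorphic to $Q$. In particular, a reduction may take its values in $2^{M\times I}$ instead of $2^Q$.

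We use the Tietze theorem in the following form, obtained coordinate by coordinate: every continuous map from a closed subset of $C$ into $P$ extends continuously to $C$.

\section{Main results}

Three short statements prepare the proof of Theorem~\ref{main}. The first two extend homeomorphisms and the third produces absolute retracts.

\begin{proposition}\label{matching}
Let $D,E\subseteq P$ be countably infinite sets with $D\cap D'=E\cap E'=\emptyset$. Then every homeomorphism $h\colon D'\to E'$ extends to a homeomorphism $\overline D\to\overline E$ which maps $D$ onto $E$.
\end{proposition}

\begin{proof}
Enumerate $D$ and $E$, and choose pairs $(x_j,y_j)\in D\times E$ recursively. For odd $j$, let $x_j$ be the first unused point of $D$, let $p\in D'$ be a point nearest to $x_j$, and let $y_j$ be an unused point of $E$ within $1/j$ of $h(p)\in E'$. For even $j$, do the same with $E,D,h^{-1}$ in place of $D,E,h$. Every point of $D$ and of $E$ is used exactly once. The distance from $(x_j,y_j)$ to the graph of $h$ is at most
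\[
\max\{1/j,\ d(x_j,D'),\ d(y_j,E')\},
\]
which tends to $0$ by compactness of $P$. So the graph of $h$ together with the pairs $(x_j,y_j)$ is a compact set. Its projections onto $\overline D$ and $\overline E$ are continuous bijections, hence homeomorphisms. Thus it is the graph of the required extension.
\end{proof}

\begin{lemma}\label{shear}
Every homeomorphism $h\colon A\to B$ between compact subsets of $P$ extends to a homeomorphism of $M$ onto itself.
\end{lemma}

\begin{proof}
For $c\in I$, the function $s\mapsto s+c(1-|s|/2)$ is an increasing bijection of $[-2,2]$ which sends $0$ to $c$. Hence, for every continuous $f\colon C\to P$, the formula
\[
S_f(x,y)=\Bigl(x,\ \bigl(y_i+f_i(x)(1-|y_i|/2)\bigr)_i\Bigr),
\]
where $i$ runs over the coordinates of $C$, defines a continuous bijection of $M=C\times C$. So $S_f$ is a homeomorphism, and $S_f(x,0)=(x,f(x))$. Extend $h$ and $h^{-1}$ to continuous maps $f,g\colon C\to P$, and let $T(x,y)=(y,x)$. Then $S_g^{-1}\circ T\circ S_f$ acts on $a\in A$ by
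\[
(a,0)\mapsto(a,h(a))\mapsto(h(a),a)\mapsto(h(a),0).\qedhere
\]
\end{proof}

\begin{proposition}\label{retract}
Let $a_n\in M$ and $\ell_n\in I$ be such that $\ell_n\to0$ and the (possibly empty) balls $B(a_n,\ell_n)$ are pairwise disjoint. Then
$X=M\cup\bigcup_n\bigl(\{a_n\}\times[0,\ell_n]\bigr)$
is a retract of $M\times I$.
\end{proposition}

\begin{proof}
For $(x,t)\in M\times I$ and $n\in\N$, write $s=\|x-a_n\|$ and $u=\min\{t,(\ell_n-s)^+\}$, and put
\[
v_n(x,t)=\Bigl(\min\{u,s\}\,\frac{a_n-x}{s},\ (u-s)^+\Bigr).
\]
The first entry has norm at most $s$ and is read as $0$ when $s=0$, so $v_n$ is continuous. Moreover, $\|v_n\|\le\ell_n$, and $v_n$ vanishes unless $x\in B(a_n,\ell_n)$. Therefore the series
\[
r(x,t)=(x,0)+\sum_n v_n(x,t)
\]
has at most one nonzero term at each point and converges uniformly. Thus $r$ is continuous.

If $x$ lies in none of the balls, then $r(x,t)=(x,0)$. Let $x\in B(a_n,\ell_n)$. For $u\le s$, the point $r(x,t)$ lies on the segment in $M$ from $x$ to $a_n$. For $u>s$, it is $(a_n,u-s)$. So $r$ maps into $X$. Finally, $r(x,0)=(x,0)$ for all $x$, and $r(a_n,t)=(a_n,t)$ for $t\le\ell_n$.
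\end{proof}

\begin{theorem}[Krupski and Vejnar]\label{main}
The class of compacta and the class of absolute retracts are continuously bireducible.
\end{theorem}

\begin{proof}
The inclusion map reduces absolute retracts to compacta. For the other direction, cover $Q$ by finitely many balls of radius $1/k$ for each $k\in\N$, and list all these balls as $B(q_n,\varepsilon_n)$, $n\in\N$, with $q_n\in Q$. Then $\varepsilon_n\le1$, $\varepsilon_n\to0$, and each point of $Q$ lies in $B(q_n,\varepsilon_n)$ for infinitely many $n$. Put $a_n=(q_n,2^{-n})\in P$. For $K\in2^Q$ define
\[
\ell_n(K)=2^{-n-2}\bigl(\varepsilon_n-d(q_n,K)\bigr)^+,\qquad
\varphi(K)=M\cup\bigcup_n\bigl(\{a_n\}\times[0,\ell_n(K)]\bigr).
\]

The balls $B(a_n,2^{-n-2})$ are pairwise disjoint, as one sees from the coordinate $2^{-n}$. So $\varphi(K)$ is an absolute retract by Proposition~\ref{retract}. Since $|\ell_n(K)-\ell_n(L)|\le d_H(K,L)$ for all $n$, we have
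\[
d_H(\varphi(K),\varphi(L))\le d_H(K,L),
\]
and $\varphi$ is continuous.

Let $D_K=\{a_n\colon\ell_n(K)>0\}$ be the set of feet of the nondegenerate segments. It is disjoint from $Q$, and
\begin{equation}\label{derived}
D_K'=K.
\end{equation}
Indeed, if $a_n\in D_K$, then $d(a_n,K)\le\max\{\varepsilon_n,2^{-n}\}$, which gives $D_K'\subseteq K$. If $x\in K$, then $d(q_n,x)<\varepsilon_n$ for infinitely many $n$, and the corresponding points $a_n$ belong to $D_K$ and converge to $x$.

Suppose that $\varphi(K)$ and $\varphi(L)$ are homeomorphic. Each point of $\varphi(K)\setminus M$ has a neighborhood $\{a_n\}\times(0,\ell_n(K)]$ which embeds in $\R$. No point of $M$ has a neighborhood which embeds in $\R$, since each of its neighborhoods contains a square. The same holds in $\varphi(L)$, so the homeomorphism maps $M$ onto $M$. Consequently it maps the boundary of $M$ in $\varphi(K)$, which is $\overline{D_K}$, onto $\overline{D_L}$. By \eqref{derived}, the non-isolated points of these two sets form $K$ and $L$. Hence $K$ and $L$ are homeomorphic.

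Conversely, suppose that $K$ and $L$ are homeomorphic. By \eqref{derived}, Proposition~\ref{matching} and Lemma~\ref{shear}, there is a homeomorphism $H\colon M\to M$ with $H(D_K)=D_L$. For $a_n\in D_K$ write $H(a_n)=a_{\sigma(n)}$. Define a bijection $G\colon\varphi(K)\to\varphi(L)$ by $G(x,t)=(H(x),\lambda(x,t))$, where $\lambda=0$ on $M$ and
\[
\lambda(a_n,t)=t\,\ell_{\sigma(n)}(L)/\ell_n(K)\qquad\text{for } a_n\in D_K .
\]
Clearly $\lambda$ is continuous at points outside $M$. Given $\delta>0$, we have $\lambda\le\delta$ on all but finitely many segments, because $\sigma$ is injective and $\ell_k(L)\to0$. So $\lambda(x,t)\le\max\{\delta,ct\}$ for some constant $c=c(\delta)$, which proves continuity at points of $M$. Thus $G$ is a continuous bijection of compacta, and hence a homeomorphism.
\end{proof}

The absolute retracts form a Borel subset of $2^Q$ (see \cite{DR} and \cite[Section 2]{DV}), and homeomorphism on $2^Q$ is Borel bireducible with the universal orbit equivalence relation \cite{Zielinski}. As in \cite{KV}, these two facts and Theorem~\ref{main} give the following.

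\begin{corollary}
Homeomorphism of absolute retracts is Borel bireducible with the universal orbit equivalence relation.
\end{corollary}

\section{Auxiliary results and questions}

We close with some by-products of the construction.

\begin{note}
If $K\subseteq L$, then $\ell_n(K)\le\ell_n(L)$ for all $n$, so $\varphi(K)\subseteq\varphi(L)$. The converse follows from \eqref{derived}. Hence $\varphi$ is a $1$-Lipschitz embedding of $2^Q$ which preserves and reflects inclusion. If the empty compactum is admitted as an isolated point of $2^Q$, then setting $\varphi(\emptyset)=M$ extends the reduction to it.
\end{note}

Since $Z$-sets play no role, the cubes need not be infinite-dimensional.

\begin{proposition}\label{finite}
For every $m\in\N$, compacta in $I^m$ are continuously reducible to absolute retracts in $I^{2m+3}$.
\end{proposition}

\begin{proof}
Replace $Q$, $P$ and $C$ by $I^m$, $I^{m+1}$ and $[-2,2]^{m+1}$, with the maximum norm. The proofs of Propositions~\ref{matching} and~\ref{retract}, Lemma~\ref{shear} and the construction of $\varphi$ in Theorem~\ref{main} apply unchanged. Now $\varphi(K)$ is a retract of the $(2m+3)$-dimensional cube $M\times I$, and so it is an absolute retract.
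\end{proof}

For comparison, Dud\'ak and Vejnar \cite{DV} obtain a Borel reduction of compacta in $\R^m$ to continua in $\R^{m+1}$. They also show that planar absolute retracts are classifiable by countable structures, while planar locally connected continua are not. So for $m=2$ the target cube in Proposition~\ref{finite} must have dimension at least $3$.

\begin{question}
What is the least $k$ such that compacta in $I^m$ are continuously reducible to absolute retracts in $I^k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ChangGao}
C. Chang and S. Gao, \emph{The complexity of the classification problem of continua}, Proc. Amer. Math. Soc. 145 (2017), 1329--1342.

\bibitem{Ciesla}
T. Cie\'sla, \emph{Completeness of the homeomorphism relation of locally connected continua}, arXiv:1712.02570.

\bibitem{Curtis}
D. W. Curtis, \emph{Hyperspaces of finite subsets as boundary sets}, Topology Appl. 22 (1986), 97--107.

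\bibitem{DR}
T. Dobrowolski and L. R. Rubin, \emph{The space of ANR's in $\R^n$}, Fund. Math. 146 (1994), 31--58.

\bibitem{DV}
J. Dud\'ak and B. Vejnar, \emph{The complexity of homeomorphism relations on some classes of compacta with bounded topological dimension}, Fund. Math. 263 (2023), 1--22.

\bibitem{Gao}
S. Gao, \emph{Invariant Descriptive Set Theory}, CRC Press, 2009.

\bibitem{GaoKechris}
S. Gao and A. S. Kechris, \emph{On the classification of Polish metric spaces up to isometry}, Mem. Amer. Math. Soc. 161 (2003), no. 766.

\bibitem{Klee}
V. L. Klee, \emph{Some topological properties of convex sets}, Trans. Amer. Math. Soc. 78 (1955), 30--45.

\bibitem{Krasinkiewicz}
J. Krasinkiewicz, \emph{On a method of constructing ANR-sets. An application of inverse limits}, Fund. Math. 92 (1976), 95--112.

\bibitem{KV}
P. Krupski and B. Vejnar, \emph{The complexity of homeomorphism relations on some classes of compacta}, J. Symb. Log. 85 (2020), 733--748; arXiv:1808.08760.

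\bibitem{vanMill}
J. van Mill, \emph{The Infinite-Dimensional Topology of Function Spaces}, North-Holland, 2001.

\bibitem{Pelczynski}
A. Pe\l czy\'nski, \emph{A remark on spaces $2^X$ for zero-dimensional $X$}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 13 (1965), 85--89.

\bibitem{Steiner}
A. K. Steiner and E. F. Steiner, \emph{Graph closures and metric compactifications of $N$}, Proc. Amer. Math. Soc. 25 (1970), 593--597.

\bibitem{Zielinski}
J. Zielinski, \emph{The complexity of the homeomorphism relation between compact metric spaces}, Adv. Math. 291 (2016), 635--645.

\end{thebibliography}

\end{document}
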